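\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoA}{Main Theorem}

\newcommand{\oo}{\mathscr{O}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DD}{\mathscr{D}}
\newcommand{\FF}{\mathscr{F}}
\newcommand{\Po}{\mathscr{P}}
\newcommand{\wA}{\widehat{A}}
\newcommand{\An}{A^{\natural}}
\newcommand{\Pb}{\overline{\mathrm{Perv}}(A)}
\newcommand{\FM}{\mathrm{FM}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Hom}{\mathrm{Hom}}

\title{Surfaces with $p_g=q>0$ and an involution with regular quotient have motives of abelian type}
\author{Claude}
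\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $S$ be a surface of general type with $p_g=q>0$ that has an involution with regular quotient. We prove that the Chow motive of $S$ is of abelian type, so that $S$ satisfies the Kimura--O'Sullivan finite-dimensionality conjecture. The same holds for all the \'etale covers pulled back from the Albanese variety. No classification is needed when $q\le 2$ and the Albanese map is surjective. The result covers all minimal surfaces with $p_g=q=2$ and $K^2\le5$, the Penegini--Polizzi quadruple covers with $K^2=6$, and all double planes with $p_g=q=1$. The proof is a Kuga--Satake construction for the convolution of perverse sheaves, carried out with the Fourier--Mukai transform.
\end{abstract}

\section{Introduction}

Among irregular surfaces of general type with $\chi(\oo)=1$, those with $q\ge3$ are classified, and each of them is dominated by a product of curves \cite{Be82,HP02,Pi02}. For $q=2$ there is a classification when $K^2\le6$ \cite{CMLP14,DJZ23}, and for $q=1$ much less is known. In these last two cases, the surfaces that are visibly built from curves often fill only a small part of the moduli space. For example, Penegini and Polizzi \cite{PP14} constructed a $4$-dimensional component $\mathcal M_\Phi$ of surfaces with $p_g=q=2$, $K^2=6$ and Albanese degree $4$, in which they found a $2$-dimensional family of product-quotient surfaces.

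One would like to know how much of the description by curves survives on the general member of such a family. Commelin and Penegini \cite{CP20} studied this for $p_g=q=2$. They produced algebraic correspondences for product-quotient surfaces. For the deformations of these surfaces they obtained motivated cycles in the sense of Andr\'e, which give no control of Chow groups. Laterveer \cite{Lat19} treated zero-cycles on a family whose members are all quotients of products.

We show that a single symmetry is enough to recover the whole Chow motive from curves.

\begin{theoA}
Let $S$ be a surface of general type with $p_g=q>0$, and assume that $S$ has an involution $\iota$ with $q(S/\iota)=0$. Then the Chow motive of $S$ is of abelian type, and hence finite-dimensional in the sense of Kimura and O'Sullivan. The same is true of $S\times_{\mathrm{Alb}(S)}A'$ for every isogeny $A'\to\mathrm{Alb}(S)$.

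The hypothesis holds for every minimal surface of general type with $p_g=q=2$ and $K^2\le5$, for every surface in $\mathcal M_\Phi$, and for the minimal model of every double plane of general type with $p_g=q=1$.
\end{theoA}

The covers in the statement have unbounded geometric genus. Corollary \ref{cor.cons} gives consequences for zero-cycles and for the Tate conjecture. We do not settle the classification problem, and we prove nothing for surfaces without such an involution.

Here is the idea. Let $\alpha\colon S\to A$ be the Albanese map. For a general unitary local system $L$ of rank one on $A$, the space $H^2(S,\alpha^*L)$ has Hodge numbers $(1,m,1)$, and $\iota$ gives it a quadratic form. As $L$ varies these spaces form an orthogonal bundle. We prove that its spinor bundle is essentially the Fourier--Mukai transform of a holonomic $\DD$-module. The Hodge numbers then force the associated perverse sheaf to come from local systems on curves, and the relevant ones have finite monodromy. Thus the comparison between $S$ and a product of curves takes place over the function field of $A$. There it concerns only finite schemes or Jacobians, so it is given by algebraic cycles modulo rational equivalence.

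The model is the construction of Kuga and Satake \cite{KS67}. For K3 surfaces, see \cite{OAI26} for the algebraicity of the Kuga--Satake correspondence and \cite{FF26} for motives of abelian type; we use neither result. Convolution Tannaka groups are due to Kr\"amer and Weissauer \cite{KW15}, and Kr\"amer \cite{Kr21} studied covers of these groups at the level of characteristic cycles. Two of our arguments adapt known ideas. Proposition \ref{prop.vhs} follows Simpson's proof that rigid local systems are variations of Hodge structure \cite{Si92}. Appendix 2 follows the counting argument of Esnault and Groechenig \cite{EG18}.

Section \ref{sec.prel} collects what we need on convolution, the Fourier--Mukai transform and Hodge theory. In Section \ref{sec.constr} we construct the spinor sheaf, and in Section \ref{sec.spinor} we determine its shape. Section \ref{sec.motive} passes from local systems to Chow motives. Section \ref{sec.fam} verifies the hypothesis for the families above, and Section \ref{sec.open} lists some open problems. Two technical results are proved in the appendices.

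\bigskip
\textbf{Notation and conventions.} Except in Appendix 2, varieties are complex. Surfaces, and the factors of a product of curves, are smooth and projective. The Chow motive $h(X)$ has rational coefficients. A motive is \emph{of abelian type} if it lies in the thick rigid tensor subcategory generated by the motives of curves. Such motives are finite-dimensional \cite{Ki05}.

Multiplication by $n$ on an abelian variety is written $[n]$. We identify local systems that agree on a dense Zariski open set, and we write $\IC(\rho)$ for the intermediate extension of $\rho$. Hodge modules and variations of Hodge structure are complex, pure and polarizable unless stated otherwise. The \emph{level} of a Hodge structure is the difference between the largest and the smallest $p$ with $H^{p,q}\ne0$.

\section{Preliminaries}\label{sec.prel}

Throughout, $A$ is an abelian variety of dimension $g\in\{1,2\}$. We put $\wA=\Pic^0(A)$ and $V=H^0(A,\Omega^1_A)$.

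\subsection{Convolution of perverse sheaves}

Let $P$ be a perverse sheaf on $A$ with complex coefficients, and let $e(P)$ be its Euler characteristic. We call $P$ \emph{negligible} if $e(P)=0$. A character $\chi$ of $\pi_1(A)$ defines a local system $L_\chi$, and we put $P_\chi=P\otimes L_\chi$.

\begin{theorem}[\cite{KW15,Sch15,We12}]\label{thm.conv}\
\begin{itemize}
\item[(i)] For general $\chi$ we have $H^i(A,P_\chi)=0$ for $i\ne0$. For any bounded constructible complex $K$, the locus $\{\chi: H^i(A,K_\chi)\ne0\}$ is a finite union of translates of character groups of quotient abelian varieties.
\item[(ii)] If $P$ is simple and negligible, then up to shift $P\cong L_\chi\otimes p^*P'$. Here $p\colon A\to B$ is a quotient with connected fibres, $\dim B<g$, and $P'$ is perverse on $B$.
\item[(iii)] If $P$ is simple and not negligible, then for $i>0$ the locus $\{\chi:H^i(A,P_\chi)\neq0\}$ has codimension at least $2i+2$.
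\item[(iv)] The quotient $\Pb$ of the category of perverse sheaves by the negligible ones is a rigid tensor category. Its product is $P*P'={}^pH^0Rm_*(P\boxtimes P')$, where $m$ is the sum map; the other perverse cohomology sheaves are negligible. The tensor subcategory generated by one object is the category of representations of an algebraic group, with fibre functor $H^0(A,(-)_\chi)$ for very general $\chi$.
\item[(v)] An object whose Tannaka group is finite is a sum of skyscraper sheaves $\delta_x$ at torsion points.
\end{itemize}
\end{theorem}

By (iv), tensor products of semisimple objects of $\Pb$ are semisimple.

\begin{lemma}\label{lem.roots}
Let $Q\in\Pb$ be simple. If $Q'*Q'\cong Q*Q$, then $Q'\cong\delta_x*Q$ with $2e(Q)^2x=0$. In particular there are finitely many such $Q'$.
\end{lemma}

\begin{proof}
We may replace $Q'$ by its semisimplification. Let $G$ be the Tannaka group of $Q\oplus Q'$. The characters of $Q$ and $Q'$ have the same square and the same value at $1$, so they agree on the irreducible variety $G^\circ$. Hence $\Hom_{G^\circ}(Q,Q')$ is a nonzero representation of $G/G^\circ$. By Theorem \ref{thm.conv}(v) there is a nonzero map $\delta_x*Q\to Q'$, which is an isomorphism by dimension. Finally, take determinants in $\delta_{2x}*Q*Q\cong Q*Q$.
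\end{proof}

\subsection{The Fourier--Mukai transform of $\DD$-modules}

Let $\An$ be the moduli space of line bundles with integrable connection on $A$. Laumon \cite{Lau96} and Rothstein \cite{Ro96} constructed an equivalence
\[
\FM\colon D^b_{\rm coh}(\DD_A)\longrightarrow D^b_{\rm coh}(\oo_{\An}),
\]
which takes convolution to derived tensor product. The derived fibres of $\FM(M)$ compute the de Rham cohomology of the twists of $M$.

Consider triples $(L,\lambda,\nabla)$, where $L\in\wA$, $\lambda\in\CC$ and $\nabla$ is an integrable $\lambda$-connection on $L$. They form a vector bundle of rank $g+1$ over $\wA$. Let $\pi\colon X\to\wA$ be its bundle of lines. Then $\lambda$ is a section of $\oo_X(1)$, its zero divisor is $\wA\times\PP(V)$, and the complement of that divisor is $\An$. The Poincar\'e bundle $\Po$ on $A\times X$ has a universal $\lambda$-connection $\Po\to\Omega^1_A\otimes\Po(1)$. For $0\ne\omega\in V$ we write $\wA_\omega=\wA\times\{[\omega]\}\subset X$.

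The characteristic variety $\Ch(M)$ of a coherent $\DD_A$-module lies in $A\times V$. The following lemma is proved in Appendix 1.

\begin{lemma}\label{lem.char}
Let $\FF$ be a coherent sheaf on $X$ without $\lambda$-torsion, and let $M$ be a cohomology module of $\FM^{-1}(\FF|_{\An})$. For $\omega\neq0$, the fibre of $\Ch(M)$ over $\omega$ lies in the support of the inverse Mukai transform of the derived restriction of $\FF$ to $\wA_\omega$.
\end{lemma}

We call $M$ \emph{null} if $\Ch(M)$ does not dominate $V$. Null modules form a Serre subcategory. We use three standard facts; see \cite{Ka03} for the first two and \cite{FK00} for the third.
\begin{itemize}
\item[(D1)] The cohomology modules of the convolution of a null module with a coherent module are null. This is the estimate for characteristic varieties of proper direct images.
\item[(D2)] If $M$ has no nonzero holonomic submodule, every component of $\Ch(M)$ has dimension greater than $g$. This is the Gabber--Kashiwara purity theorem.
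\item[(D3)] A holonomic module is null if and only if its Euler characteristic is zero.
\end{itemize}

\subsection{Hodge modules and twistor modules}

We use Saito's theory with complex coefficients, as developed in \cite{SS}. The intermediate extension of a variation of Hodge structure underlies a Hodge module. Hodge modules form a semisimple category, stable under external products and under the cohomology of projective direct images. These direct images are strict for the Hodge filtration. A simple Hodge module has simple underlying perverse sheaf, which determines it up to a shift of the Hodge indices \cite[1.13]{De87}.

\begin{lemma}\label{lem.level}
Let $\rho$ be an irreducible variation of Hodge structure of level $l$ on a dense open subset of $A$. If $Q=\IC(\rho)$ is not negligible, then $H^0(A,Q_\chi)$ has level at least $l+g$ for general unitary $\chi$.
\end{lemma}

\begin{proof}
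Let $p'\le p$ be the extreme Hodge indices of $\rho$. Let $F$ be the first nonzero step of the Hodge filtration on the right $\DD$-module of $Q$, and let $\gamma\in\wA$ correspond to the unitary character $\chi$. By strictness, $H^i(A,F\otimes\gamma)$ is the part of $H^i(A,Q_\chi)$ of Hodge index $p+g$.

By Theorem \ref{thm.conv}(iii), $H^g(F\otimes\gamma)=0$ for all $\gamma$, and $H^1(F\otimes\gamma)=0$ for all but finitely many $\gamma$. So $F$ is a nonzero $M$-regular sheaf. Therefore $H^0(F\otimes\gamma)\ne0$ for all $\gamma$ \cite{PaPo03}, and the index $p+g$ occurs. The same argument for the conjugate variation shows that the index $p'$ occurs.
\end{proof}

\begin{theorem}[\cite{Sa05,Mo07}, {\cite[\S11.4]{Mo15}}]\label{thm.tw}\
\begin{itemize}
\item[(i)] An irreducible local system $\rho$ on a smooth quasi-projective variety has a tame, pure imaginary harmonic metric, unique up to a scalar. Write its connection as $\nabla^u+\theta+\theta^\dagger$, with $\nabla^u$ unitary and $\theta$ the Higgs field. For $t\in\CC^*$, let $\rho_t$ be the local system of $\nabla^u+t^{-1}\theta+t\theta^\dagger$. Along a boundary divisor, the eigenvalues of the monodromy of $\rho_t$ are
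\begin{equation}\label{eq.kms}
\exp\big(-2\pi i(t^{-1}\mu-w-t\bar\mu)\big),
\end{equation}
where $(w,\mu)$ runs over the parabolic weights and residue eigenvalues of the Higgs bundle.
\item[(ii)] A polarizable, regular, pure imaginary twistor $\DD$-module $T$ of weight $0$ on a projective manifold specializes to perverse sheaves $T_t$, for $t\in\CC^*$. The functor $T\mapsto T_1$ is an equivalence onto semisimple perverse sheaves. If $T_1=\IC(\rho)$, then $T_t$ has generic local system $\rho_t$. If $T_1$ underlies a Hodge module, then $T_t\cong T_1$ for all $t$.
\item[(iii)] Up to Tate twist, these twistor modules are stable under external products and under the cohomology of projective direct images, compatibly with all specializations. In particular $e(T_t)$ does not depend on $t$.
\end{itemize}
\end{theorem}

\section{The construction}\label{sec.constr}

The core of the Main Theorem is the following statement, whose proof ends in Section \ref{sec.motive}.

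\begin{theorem}\label{thm.fibre}
Let $S$ be a surface with $\chi(\oo_S)=1$ and $q>0$ whose Albanese map $\alpha\colon S\to A$ is surjective. Assume that $S$ has an involution $\iota$ with $q(S/\iota)=0$. Then there is a finite disjoint union $Y$ of products of two curves, each mapping onto $A$, with the following property. Over $K=\CC(A)$, the motive $h(S_K)$ of the generic fibre is a direct summand of $h(Y_K)$.
\end{theorem}

Fix such a surface and put $g=q$. The involution acts as $-1$ on $1$-forms, so after a translation $\alpha\circ\iota=-\alpha$. Set
\[
a=[4]\circ\alpha,\qquad P={}^pH^0(Ra_*\CC[2])\oplus\delta_0^{\oplus\epsilon},
\]
where $\epsilon\in\{0,1\}$ makes $e(P)$ even. The sheaf $P$ is semisimple and defined over $\QQ$. We write $\Lambda P=\bigoplus_k\Lambda^kP$ for its exterior algebra in $\Pb$.

The remaining perverse cohomology sheaves of $Ra_*\CC[2]$ vanish if $g=2$, because $a$ is semismall. If $g=1$ they are shifted local systems on $A$, because $\alpha$ has connected fibres. The same holds for $\alpha$. Hence
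\begin{equation}\label{eq.gv}
H^i(S,\alpha^*L_\chi)=0\quad\text{for $i\ne2$ and general $\chi$.}
\end{equation}

\subsection{The spinor bundle}

Pull the universal $\lambda$-connection back to $S\times X$ by $\alpha$. This gives a complex
\[
\mathscr K=\big[\Po(-1)\to\Omega^1_S\otimes\Po\to\Omega^2_S\otimes\Po(1)\big]
\]
in degrees $0,1,2$, with $\oo_X$-linear differentials. Its direct image on $X$ is a perfect complex whose formation commutes with base change. Let $X^\circ$ be the open set where the fibre cohomology lies in degree $2$, and let $W$ be the resulting vector bundle on $X^\circ$.

We call a bundle on $\wA$ \emph{homogeneous} if it is an iterated extension of numerically trivial line bundles. Equivalently, it is the Mukai transform of a sheaf of finite length.

\begin{lemma}\label{lem.W}
For general $\omega\in V$ we have $\wA_\omega\subset X^\circ$, and $W|_{\wA_\omega}$ is homogeneous. The complement of $X^\circ$ has codimension at least $2$. The bundle $W$ has a nondegenerate symmetric bilinear form with values in $\oo_{X^\circ}$.
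\end{lemma}

\begin{proof}
For general $\omega$, the zero locus of $\alpha^*\omega$ has finite image in $A$. Indeed, if $g=1$ it lies in the singular fibres. If $g=2$ it lies in the ramification divisor, and the forms vanishing along a given non-contracted component make up a proper subspace of $V$.

Let $\mathscr K_\omega=(\Omega^\bullet_S,\alpha^*\omega\wedge-)$ be the Koszul complex. By the above, the sheaves $R^i\alpha_*\mathscr K_\omega$ have finite length. Their Mukai transforms are the cohomology sheaves of the direct image of $\mathscr K$ over $\wA_\omega$. By \eqref{eq.gv} and Hodge theory, $H^j(S,\Omega^p_S\otimes\alpha^*\gamma)=0$ for $p+j\ne2$ and general $\gamma\in\wA$. So these transforms have rank zero for $i\ne2$, and they vanish. This proves the first claim.

The set $\An\setminus X^\circ$ has codimension at least $2$ by Theorem \ref{thm.conv}(i). The second claim follows.

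The canonical isomorphism $(-1)_A^*\Po\cong\Po^{-1}$, normalized at the origin, respects $\lambda$-connections. So wedge product and trace define a pairing
\[
\langle v,w\rangle=\int_Sv\wedge\iota^*w .
\]
The twists by $\oo(\pm1)$ cancel, and the pairing is perfect by Serre duality on the terms of $\mathscr K$. Over $\An$ it is symmetric: $\iota$ is an orientation-preserving involution, and classes of degree $2$ commute. Hence it is symmetric everywhere.
\end{proof}

From now on we add $\epsilon$ trivial summands to $W$, so that its rank is even. Squaring $\lambda$-connections gives a finite \'etale map $[2]\colon X\to X$. It covers $[2]$ on $\wA$ and preserves $\oo(1)$ and each $\wA_\omega$. Replacing $\alpha$ by $a$ in the definitions replaces $X^\circ$ and $W$ by their pullbacks under $[4]$, which we denote by $X_a^\circ$ and $W_a$.

\begin{lemma}\label{lem.spin}
There are a vector bundle $\Sigma$ on $X_a^\circ$ and an integer $k$ such that
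\[
\Sigma\otimes\Sigma(k)\cong\textstyle\bigoplus_j\Lambda^jW_a .
\]
For general $\omega$, the bundle $\Sigma|_{\wA_\omega}$ is homogeneous.
\end{lemma}

\begin{proof}
The Clifford algebra of $W$ is an Azumaya algebra with underlying bundle $\bigoplus_j\Lambda^jW$. It has an anti-involution, so its Brauer class is killed by $2$. By purity, and because $X$ is a projective bundle,
\[
\mathrm{Br}(X^\circ)=\mathrm{Br}(\wA),\qquad\Pic(X^\circ)=\Pic(\wA)\oplus\ZZ\cdot\oo(1).
\]
The map $[2]^*$ is zero on $H^2(\wA,\mu_2)$. So after one pullback by $[2]$ the Clifford algebra becomes $\mathscr End(\Sigma)$ for some bundle $\Sigma$. The anti-involution gives $\Sigma^\vee\cong\Sigma\otimes\pi^*N(k)$ with $N\in\Pic(\wA)$. Now $[2]^*N$ is a square. After a second pullback, and a twist of $\Sigma$ by a square root, we have $\Sigma^\vee\cong\Sigma(k)$. This proves the first claim.

On $\wA_\omega$ the bundle $\Sigma$ is self-dual and $\Sigma\otimes\Sigma$ is homogeneous. Thus $\mathrm{Sym}^2\Sigma$ is nef, and so are $\Sigma$ and $\Sigma^\vee$. By \cite[Theorem 1.18]{DPS94}, $\Sigma$ is an iterated extension of unitary flat bundles. Since $\pi_1(\wA)$ is abelian, it is homogeneous.
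\end{proof}

\subsection{The spinor sheaf}

\begin{proposition}\label{prop.root}
There is a semisimple object $Q\in\Pb$ with $Q*Q\cong\Lambda P$.
\end{proposition}

\begin{proof}
Extend $\Sigma$ to a reflexive sheaf on $X$, and let $N=\FM^{-1}(\Sigma|_{\An})$. By Lemmas \ref{lem.char} and \ref{lem.spin}, each $\Ch(H^iN)$ has finite general fibre over $V$. Let $N_i\subset H^iN$ be the largest holonomic submodule. By (D2), no component of $\Ch(H^iN/N_i)$ can dominate $V$. So $H^iN/N_i$ is null.

Let $M$ be the holonomic complex $a_+\oo_S\oplus\delta_0^{\oplus\epsilon}$. Its transform restricts to $W_a$ on $\An\cap X^\circ_a$. For $0\le j\le e(P)$, let $M_j$ be the direct summand of the $j$-th convolution power of $M$ that corresponds under $\FM$ to the $j$-th exterior power. Put $M'=\bigoplus_j M_j$. Modulo null modules, $M'$ is concentrated in degree $0$, and the de Rham functor takes $H^0M'$ to $\Lambda P$.

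By Lemma \ref{lem.spin}, $\FM(N*N)$ and $\FM(M')$ are isomorphic outside $Z=\An\setminus X_a^\circ$. So they are joined by a roof of morphisms whose cones are supported on $Z$. The closure of $Z$ in $X$ misses $\wA_\omega$ for general $\omega$. By Lemma \ref{lem.char}, a coherent sheaf supported on $Z$ therefore has an inverse transform with null cohomology. Thus $N*N$ and $M'$ have isomorphic cohomology modules modulo null modules.

The de Rham functor commutes with the convolution of holonomic modules. So if $N_i$ is not null, then $N_i*N_i$ is not null and is concentrated in degree $0$ modulo null modules. Apply this to the largest and to the smallest $i$ for which $N_i$ is not null, using (D1). Both must be $0$.

It follows that $H^0(N_0*N_0)$ and $H^0M'$ have the same non-null composition factors. By (D3), we may take for $Q$ the sum of the non-negligible composition factors of the de Rham complex of $N_0$.
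\end{proof}

\section{The shape of the spinor sheaf}\label{sec.spinor}

Write $Q=\bigoplus_i Q_i$, with $Q_i$ simple and not negligible. Each $Q_i*Q_i$ is a summand of $\Lambda P$ in $\Pb$.

\begin{proposition}\label{prop.vhs}
If $Q_i=\IC(\rho)$ has support $A$, then $\rho$ underlies a variation of Hodge structure.
\end{proposition}

\begin{proof}
Let $T$ be the twistor module with $T_1=Q_i$. Decompose $H^0m_*(T\boxtimes T)$ into simple twistor modules. A summand that is negligible at $t=1$ is negligible for all $t$, by Theorem \ref{thm.tw}(iii). Any other summand specializes at $t=1$ to a summand of $\Lambda P$, which underlies a Hodge module. All its specializations are then isomorphic. Hence
\[
T_t*T_t\cong Q_i*Q_i\quad\text{in $\Pb$, for all $t\in\CC^*$.}
\]
By Lemma \ref{lem.roots}, $T_t$ has one of finitely many translates of $Q_i$ as a composition factor. Comparing generic ranks, we see that $\rho_t$ is the corresponding translate of $\rho$. So on a fixed open set, each monodromy trace of $\rho_t$ takes finitely many values as $t$ varies. These traces are continuous in $t$, hence constant. Thus $\rho_t\cong\rho$ for all $t$.

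By \eqref{eq.kms}, all the residue eigenvalues $\mu$ vanish. Therefore, for $|t|=1$, the harmonic metric of $\rho$ is also a tame, pure imaginary harmonic metric for $\rho_t$, with Higgs field $t^{-1}\theta$. By uniqueness, a suitably scaled isomorphism $\rho\to\rho_t$ is a unitary, $\nabla^u$-parallel automorphism $f$ with $f\theta=t^{-1}\theta f$. Choose $t$ not a root of unity. As in \cite[\S4]{Si92}, the eigenbundles of $f$ give an orthogonal, parallel grading that $\theta$ shifts by one step. This is a polarized variation of Hodge structure.
\end{proof}

The hypothesis $\chi(\oo_S)=1$ enters in the next step.

\begin{proposition}\label{prop.shape}
If $g=2$, every $Q_i$ is supported on a curve or at a point. If $g=1$, every $Q_i$ is either a skyscraper sheaf or $\IC(\rho)$ for a local system $\rho$ with finite monodromy.
\end{proposition}

\begin{proof}
Let $\chi$ be a very general unitary character, and give $\delta_0$ the Hodge type $(1,1)$. By \eqref{eq.gv}, $H^0(A,P_\chi)$ has Hodge numbers $h^{2,0}=h^{0,2}=\chi(\oo_S)=1$. So every exterior power of it has level at most $2$. Consequently:
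\begin{equation}\label{eq.level}
\text{for every simple summand $R$ of $\Lambda P$, the level of $H^0(A,R_\chi)$ is at most $2$.}
\end{equation}
This level does not depend on the choice of a Hodge module structure on $R$.

Suppose that $Q_i=\IC(\rho)$ has support $A$, and make it a Hodge module by Proposition \ref{prop.vhs}. The space $H=H^0(A,(Q_i)_\chi)$ is a Hodge structure, with extreme indices $p_-\le p_+$. It is also an irreducible representation of the Tannaka group $G$ of $Q_i$. Decompose the Hodge module $Q_i*Q_i$ into simple summands. By the K\"unneth formula we obtain $H\otimes H=\bigoplus_sH_s$, where each $H_s$ is both a Hodge substructure and a $G$-subrepresentation.

Let $H'$ be the sum of those $H_s$ in which the index $2p_+$ occurs. If $v\in H$ is a nonzero vector of index $p_+$, then $v\otimes v\in H'$. Hence $uv\otimes uv\in H'$ for all $u\in G$. Since $H$ is irreducible, some $uv$ has a nonzero component of index $p_-$. So the index $2p_-$ occurs in $H'$, and some $H_s$ has level $2(p_+-p_-)$.

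By \eqref{eq.level} we get $p_+-p_-\le1$. Lemma \ref{lem.level} now shows that $g=1$ and that $\rho$ has level $0$, which means that $\rho$ is unitary. This settles the case $g=2$.

Let $g=1$. Since $P$ is defined over $\QQ$, the argument applies to every conjugate of $Q$ under $\mathrm{Aut}(\CC)$. So all conjugates of $\rho$ are unitary. By Appendix 2, the monodromy traces of $\rho$ are algebraic integers in a fixed number field. All their conjugates are bounded by the rank, so there are finitely many of them. By Burnside's theorem, an irreducible linear group with finitely many traces is finite.
\end{proof}

\section{From local systems to Chow motives}\label{sec.motive}

We use the following observation several times. If $b\colon C\times D\to A$ is a morphism from a product of curves and $A'\to A$ is an isogeny, each component of $(C\times D)\times_AA'$ is an \'etale cover of $C\times D$. It is therefore covered by a product of curves.

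\begin{proposition}\label{prop.local}
Let $\tau$ be an irreducible constituent of the generic local system of $R^{2-g}\alpha_*\CC$. If $g=1$, assume that $\tau$ is not unitary. Then $\tau$ occurs in $R^{2-g}b_*\CC$ for some surjective morphism $b\colon C\times D\to A$ from a product of curves.
\end{proposition}

\begin{proof}
There is a constituent $\tau'$ of $R^{2-g}a_*\CC$ such that $\tau$ occurs in $[4]^*\tau'$. If $g=1$ it is not unitary. By the observation above, it is enough to prove the assertion for $\tau'$. Note that $\IC(\tau')$ is a summand of $P$. If it is not negligible, it is a summand of some $Q_i*Q_j$, by Proposition \ref{prop.root}.

\emph{The case $g=1$.} A variation of Hodge structure of rank one is unitary, so $\IC(\tau')$ is not negligible by Theorem \ref{thm.conv}(ii). Neither $Q_i$ nor $Q_j$ is a skyscraper sheaf, since otherwise $Q_i*Q_j$ would be a translate of the other factor. By Proposition \ref{prop.shape}, they are summands of the direct images of $\CC[1]$ under finite covers $C\to A$ and $D\to A$. We take for $b$ the sum of these two maps.

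\emph{The case $g=2$, with $\IC(\tau')$ not negligible.} By Proposition \ref{prop.shape}, $Q_i$ and $Q_j$ come from irreducible local systems $\rho_i$ and $\rho_j$ on curves, and the sum map $m$ of these curves is dominant. Over a dense open set $m$ is finite \'etale and $\tau'\subset m_*(\rho_i\boxtimes\rho_j)$. Adjunction gives a nonzero map
\[
m^*\tau'\longrightarrow\rho_i\boxtimes\rho_j .
\]
The target is irreducible and the source has finite monodromy. So $\rho_i$ and $\rho_j$ have finite monodromy. We take for $C$ and $D$ finite covers that trivialize them.

\emph{The case $g=2$, with $\IC(\tau')$ negligible.} Write $\tau'=L_\chi\otimes p^*\tau''$ as in Theorem \ref{thm.conv}(ii). Since $\tau'$ has finite monodromy, $\chi$ has finite order on $\ker p$. After moving a character of $B$ into $\tau''$, we may assume that $\chi$ has finite order. Then $\tau''$ has finite monodromy. Choose two curves in $A$ with sum $A$, the second one inside $\ker p$. On their product, $\tau'$ becomes an external product of local systems with finite monodromy. So $b^*\tau'$ is trivial for a suitable $b$, and $\tau'\subset b_*\CC$.
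\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.fibre}]
If $g=2$, the generic fibres are finite. Their motives are Artin motives, which are the same as rational Galois representations with finite image. So Proposition \ref{prop.local} gives the theorem.

Let $g=1$. The motive of a curve over $K$ is determined by its scheme of components and by the isogeny class of its Jacobian. Since $S_K$ is geometrically connected, it suffices to prove the following: each simple isogeny factor $B$ of $\Pic^0(S_K)$ is an isogeny factor of $\Pic^0((C\times D)_K)$ for some surjective $b\colon C\times D\to A$.

Let $\mathbb V$ be the rational variation of Hodge structure $H^1(B)$. It is simple, so the irreducible constituents of $\mathbb V_\CC$ are Galois conjugate. Suppose first that $\mathbb V$ has finite monodromy. Then $B$ becomes constant up to isogeny over a finite cover $C\to A$. We choose $D$ so that its Jacobian contains this constant abelian variety, and let $b$ factor through $C$.

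Now suppose that the monodromy is infinite. It preserves a lattice, so some constituent $\tau$ of $\mathbb V_\CC$ is not unitary. Then $\tau$ has level $1$, and neither $\IC(\tau)$ nor its conjugates are negligible. By Lemma \ref{lem.level}, $\tau$ accounts for both the $(2,0)$-line and the $(0,2)$-line of $H^2(S,\alpha^*L_\chi)$. A further constituent would contribute a summand of level at least $1$, which is impossible. Hence $\mathbb V_\CC=\tau$.

By Proposition \ref{prop.local}, the space $E=\Hom(\mathbb V,R^1b_*\QQ)$ of maps of local systems is nonzero for some $b$. It is a Hodge structure of weight $0$, and $E\otimes\mathbb V\to R^1b_*\QQ$ is an injective morphism of variations. Both Hodge types occur in $\mathbb V$, so $E$ has type $(0,0)$. By \cite[4.4.3]{De71}, its elements come from homomorphisms of abelian varieties up to isogeny. This proves the claim.
\end{proof}

\begin{proof}[Proof of the first part of the Main Theorem]
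If $\alpha$ is not surjective, then either $q\ge3$, or $q=2$ and $\alpha(S)$ is a curve. In both cases $S$ is rationally dominated by a product of curves \cite{Be82,HP02,Pi02,Zu03}. So are its \'etale covers. Their motives are then summands of motives of blow-ups of products of curves.

Suppose that $\alpha$ is surjective, and take $Y$ as in Theorem \ref{thm.fibre}. There are correspondences $\Gamma$ and $\Gamma'$ between $S_K$ and $Y_K$ with $\Gamma'\circ\Gamma=\Delta_{S_K}$. This identity spreads out over a dense open set $U\subset A$ above which $S$ and $Y$ are smooth. Take closures in $S\times Y$ and $Y\times S$.

On $\alpha^{-1}(U)\times S$, the composition of the closures is the relative composition over $U$. By the localization sequence,
\[
\Delta_S=\overline{\Gamma'}\circ\overline\Gamma+\Xi\quad\text{in }\mathrm{CH}^2(S\times S)_\QQ,
\]
where $\Xi$ is supported on $Z\times S$ for a curve $Z\subset S$. The cycle $\Xi$ lifts to $\widetilde Z\times S$, where $\widetilde Z$ is the normalization of $Z$. So the identity of $h(S)$ factors through the sum of $h(Y)$ and a Tate twist of $h(\widetilde Z)$. Hence $h(S)$ is of abelian type.

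For an isogeny $A'\to A$, extend scalars from $K$ to $\CC(A')$ and repeat the argument with $S\times_AA'$ and $Y\times_AA'$. The components of the latter are covered by products of curves.
\end{proof}

\begin{corollary}\label{cor.cons}
Let $S'=S\times_{\mathrm{Alb}(S)}A'$ be as in the Main Theorem.
\begin{itemize}
\item[(i)] A self-correspondence of $S'$ that acts as zero on $H^{2,0}(S')$ acts nilpotently on the Albanese kernel in $\mathrm{CH}_0(S')_\QQ$.
\item[(ii)] Every model of $S'$ over a finitely generated subfield of $\CC$ satisfies the Tate conjecture for divisors.
\end{itemize}
\end{corollary}

\begin{proof}
(i) The induced endomorphism of the transcendental motive of $S'$ \cite{KMP07} is homologically trivial. By \cite{Ki05} it is nilpotent.

(ii) By the proof above, algebraic correspondences make the transcendental part of $H^2(S')$ a summand of the $H^2$ of a union of products of curves. These correspondences are defined over a finitely generated field, so Faltings' isogeny theorem applies.
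\end{proof}

\section{Families to which the theorem applies}\label{sec.fam}

We now prove the second part of the Main Theorem. For a double plane, the covering involution is biregular on the minimal model and has rational quotient.

For $p_g=q=2$ it is enough to treat the general member of an irreducible family. Indeed, the automorphism scheme of a family of canonical models is finite over the base. So an involution acting as $-1$ on $H^1$ specializes to another such involution.

\subsection{Surfaces with $K^2\le5$}

Debarre's inequality gives $K^2\ge4$. If $K^2=4$, the canonical model is a double cover of a principally polarized abelian surface $(A,\Theta)$, defined by a section of $\oo(\Theta)^{\otimes2}$ \cite{CMLP14}. We may take $\Theta$ symmetric. All such sections are then even, so $-1$ lifts to an involution.

If $K^2=5$, the surface lies in the irreducible Chen--Hacon family \cite{CH06,PP13,DJZ23}. Its general member is the quotient by $(\ZZ/2)^2$ of a divisor
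\[
x_1(z)f_1(y)+x_2(z)f_2(y)=0\quad\text{in }\PP^1\times A',
\]
see \cite{AC22}. Here $x_1,x_2$ span the sections of a polarization of type $(1,2)$, and the group acts on $A'$ by translations of order $2$. For a suitable origin both $x_i$ are even. The involution $(y,z)\mapsto(y,-z)$ commutes with the group, so it descends.

\subsection{The quadruple covers with $K^2=6$}

In \cite{PP14}, the general surface of $\mathcal M_\Phi$ is a free $(\ZZ/3)^2$-quotient of a quadruple cover of a $(1,3)$-polarized abelian surface. This cover is the base locus of a relative pencil of conics. Let $X,Y,Z$ be the Schr\"odinger basis of theta functions, and let $x,y,z$ be the coordinates of the plane. The Pl\"ucker vector of the pencil is a linear combination of $v_1-v_2$, $v_3$ and $v_5$, where
\begin{align*}
v_1&=-X\,(xz\wedge z^2)+Y\,(y^2\wedge yz)+Z\,(x^2\wedge xy),\\
v_2&=-X\,(xy\wedge y^2)+Y\,(x^2\wedge xz)+Z\,(z^2\wedge yz),\\
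v_3&=X\,(y^2\wedge z^2)+Y\,(x^2\wedge y^2)-Z\,(x^2\wedge z^2),\\
v_5&=X\,(xy\wedge xz)+Y\,(xz\wedge yz)-Z\,(xy\wedge yz).
\end{align*}
The map $-1$ fixes $X$ and exchanges $Y$ and $Z$. Combine it with the exchange of $y$ and $z$. The resulting involution swaps $v_1$ and $v_2$, and changes the signs of $v_3$ and $v_5$. So it preserves the pencil. It also normalizes the action of $(\ZZ/3)^2$. Hence it descends to an involution that covers $-1$ on the Albanese surface. This completes the proof of the Main Theorem.

\section{Open problems}\label{sec.open}

\begin{itemize}
\item[(1)] Is the motive of every surface of general type with $p_g=q>0$ of abelian type? Without the involution, Poincar\'e duality pairs the twists by $\chi$ and $\chi^{-1}$, and we have no quadratic form on $W$. The triple covers with $K^2=6$ of \cite{AC22} are a natural test.
\item[(2)] What are the curves and the finite monodromy groups attached to the general surface of $\mathcal M_\Phi$?
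\item[(3)] Can the finite monodromy groups of Proposition \ref{prop.shape} be used to classify surfaces with $p_g=q=1$ that have an involution with regular quotient?
\end{itemize}

\section*{Appendix 1. Proof of Lemma \ref{lem.char}}

For $k_0\gg0$ put $\mathscr G=\bigoplus_{k\ge k_0}\pi_*\FF(k)$. This is a coherent graded module over $\bigoplus_k\pi_*\oo(k)$, without $\lambda$-torsion. The quotient $\mathscr G/(\lambda-1)$ is the direct image of $\FF|_{\An}$ under the affine map $\An\to\wA$. The quotient $\mathscr G/\lambda$ is a coherent sheaf on $\wA\times V$. Away from $0\in V$ it is the pullback of $\FF|_{\wA\times\PP(V)}$.

Let $p\colon A\times\wA\to A$ be the projection, and put
\[
\widetilde N^i=R^ip_*(\Po^{-1}\otimes\mathscr G).
\]
The universal $\lambda$-connection makes $\widetilde N^i$ a graded module over the Rees algebra of $\DD_A$. Its graded pieces are $\oo_A$-coherent and vanish in degrees below $k_0$. By the inversion formula of \cite{Lau96}, the modules $\widetilde N^i/(\lambda-1)$ are the cohomology modules of $\FM^{-1}(\FF|_{\An})$, up to a shift of $i$.

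The long exact sequence for multiplication by $\lambda$ gives an inclusion
\[
\widetilde N^i/\lambda\ \subset\ R^ip_*(\Po^{-1}\otimes\mathscr G/\lambda).
\]
The right-hand side is a coherent sheaf on $A\times V$. So $\widetilde N^i$ is coherent over the Rees algebra. Its quotient by $\lambda$-torsion defines a good filtration on $\widetilde N^i/(\lambda-1)$, whose associated graded module is a quotient of $\widetilde N^i/\lambda$. Thus the characteristic variety lies in the support of $Rp_*(\Po^{-1}\otimes\mathscr G/\lambda)$. Derived base change to $\omega\in V$ gives the lemma. \qed

\section*{Appendix 2. Integrality on an elliptic curve}

Let $g=1$, and let $Q_i=\IC(\rho_0)$ be a simple summand of $Q$ with support $A$. We prove that the monodromy traces of $\rho_0$ are algebraic integers in a fixed number field.

Let $r$ be the rank of $\rho_0$, and let $j\colon U=A\setminus Z\to A$ be an open set on which it is a local system. Let $\mathscr L$ be the direct sum of the generic local systems of all the higher direct images of the maps
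\[
S^k\to A,\qquad(s_1,\dots,s_k)\mapsto\textstyle\sum_\nu a(s_\nu),\qquad1\le k\le e(P).
\]

Let $\rho$ be an irreducible local system on $U$ that is ramified at some point of $Z$. Denote by $\rho\star\rho$ the local system on $A\setminus(Z+Z)$ with stalks
\[
H^1(A,\,j_*\rho\otimes\sigma_y^*j_*\rho),\qquad\sigma_y(x)=y-x .
\]
The groups $H^0$ and $H^2$ vanish, because the two factors are irreducible and ramify at different points. So $\rho\star\rho$ is the generic local system of $\IC(\rho)*\IC(\rho)$. We call $\rho$ \emph{admissible} if it has rank $r$ and every ramified constituent of $\rho\star\rho$ occurs in $\mathscr L$. Then $\rho_0$ is admissible.

\medskip
\emph{Step 1: the set $\mathcal A$ of admissible local systems is finite.} If $\rho$ is admissible, then $0<e(\IC(\rho))\le r|Z|$. In $\Pb$, each simple summand of $\IC(\rho)*\IC(\rho)$ is a skyscraper sheaf on $Z+Z$ or comes from a constituent of $\mathscr L$. So this square ranges over a finite set, and Lemma \ref{lem.roots} applies.

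The set $\mathcal A$ is stable under $\mathrm{Aut}(\CC)$. Hence its members are defined over a number field. Since $\pi_1(U)$ is finitely generated, there is a prime $\ell$ above which all of them are integral. Now fix any prime $\ell'$ and any isomorphisms $\overline\QQ_\ell\cong\CC\cong\overline\QQ_{\ell'}$. We must show that all members of $\mathcal A$ are integral in $\overline\QQ_{\ell'}$.

\medskip
\emph{Step 2: specialization.} Spread the situation out over a smooth finitely generated ring. We may assume that the points of $Z$, the points of $Z+Z$ and the critical values of the maps $S^k\to A$ extend to pairwise disjoint sections. Choose a closed point of large residue characteristic $p\ne\ell,\ell'$.

Grothendieck's specialization theorem lifts tame local systems on $U_{\overline{\mathbb F}_p}$ to $U$. The lifting functor is fully faithful, and it preserves irreducibility and the set of ramified points. It matches the two versions of $\mathscr L$, by smooth proper base change. It commutes with $\rho\mapsto\rho\star\rho$, because the cohomology of a tame sheaf on a family of curves with disjoint marked sections is lisse and commutes with base change. All these lisse sheaves are tame along the sections, by Abhyankar's lemma. So a tame local system is admissible if and only if its lift is.

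The $\ell$-adic monodromy groups of the members of $\mathcal A$ have open pro-$\ell$ subgroups, so their orders are prime to $p$ for $p$ large. Each member of $\mathcal A$ is therefore a lift. Hence there are exactly $|\mathcal A|$ tame admissible $\overline\QQ_\ell$-sheaves on $U_{\overline{\mathbb F}_p}$.

\medskip
\emph{Step 3: companions.} Frobenius permutes this finite set. After a finite extension of the residue field, each member $\rho$ therefore descends to a lisse sheaf with determinant of finite order. By \cite[Th\'eor\`eme VII.6]{La02} it has an $\ell'$-adic companion $\rho'$. Companions preserve the rank, geometric irreducibility and the relation of geometric isomorphism. By \cite[Th\'eor\`eme 9.8]{De73} they also preserve tameness, ramified points and local factors.

By the trace formula, $\rho\star\rho$ and $\rho'\star\rho'$ have matching Frobenius traces. By the Weil conjectures, so do the $\ell$-adic and $\ell'$-adic versions of $\mathscr L$. Extend the residue field so that all constituents involved are geometrically irreducible. Each ramified constituent of $\rho\star\rho$ is then a constant twist of a constituent of $\mathscr L$, and the same follows for its companion. Thus $\rho'$ is admissible.

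Lifting the sheaves $\rho'$ to $U$, we obtain $|\mathcal A|$ distinct members of $\mathcal A$ that are integral in $\overline\QQ_{\ell'}$. These are all the members. Since $\ell'$ and the isomorphism $\CC\cong\overline\QQ_{\ell'}$ were arbitrary, the traces of $\rho_0$ are algebraic integers. \qed

\end{document}
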